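\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=2.7cm]{geometry}
\swapnumbers
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition and remark}[theorem]{Definition and Remark}
\newtheorem{example}[theorem]{Example}

\title[On the decomposition of the rank $3$ locus]{On the decomposition of the locus of rank $3$ quadratic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{rank $3$ quadric, irreducible component, Cauchy--Binet formula}
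\subjclass[2020]{14N05, 14C20, 14M15}

\begin{abstract}
Let $X$ be a locally factorial projective variety, embedded by the complete linear system of a line bundle $L$. E. Park proved that the rank $3$ quadrics through $X$ form a union of varieties $W(A,B)$, indexed by factorizations $L=A^2\otimes B$, and that each $W(A,B)$ is a finite image of the product of a Grassmannian and a projective space. He also gave a sufficient condition for this decomposition to be minimal.

We give short proofs of these results. The finite morphism is read off from the Cauchy--Binet formula, the decomposition comes from writing one rational function in lowest terms, and minimality comes from differentiating a quadric twice. The last argument needs weaker hypotheses than the original one, and it determines all irreducible components when $\Pic(X)$ is finitely generated.
\end{abstract}

\maketitle \tableofcontents

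\section{Introduction}

\noindent The ground field $\K$ is algebraically closed with ${\rm char}(\K)\neq 2$, and varieties are reduced and irreducible. Fix a projective variety $X$ with a very ample line bundle $L$, and embed $X$ in $\P^r$ by the complete system $|L|$. Write $S$ for the homogeneous coordinate ring of $\P^r$ and $I(X,L)\subset S$ for the ideal of $X$. This ideal is often generated by quadrics of small rank. Rank $4$ suffices for curves of large degree by Saint-Donat \cite{SD}, and for the quadrics through a canonical curve by Green \cite{G}. Han, Lee, Moon and Park \cite{HLMP} showed that, if ${\rm char}(\K)\neq 2,3$, rank $3$ suffices for Veronese varieties and for high Veronese re-embeddings of any $X$. This draws attention to the closed set
\begin{equation*}
\Phi_3(X,L)=\{[Q] ~|~ 0\neq Q\in I(X,L)_2,~{\rm rank}(Q)\leq 3\}\subset \P(I(X,L)_2).
\end{equation*}
Park \cite{Pa} described it in terms of the set
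\begin{equation*}
\Sigma(X,L)=\{(A,B)\in \Pic(X)^2 ~|~ L=A^2\otimes B,~h^0(X,A)\geq 2,~h^0(X,B)\geq 1\}.
\end{equation*}
Each pair $(A,B)\in\Sigma(X,L)$ gives an explicit family $W(A,B)$ of quadrics, whose definition is recalled in \ref{def:W}. Our purpose is to give a simpler proof of the main theorem of \cite{Pa}.

\begin{theorem}[Theorem 1.2 in \cite{Pa}]\label{thm:main1}
With this notation, the following hold.
\begin{enumerate}
\item Let $(A,B)\in\Sigma(X,L)$, and put $p=h^0(X,A)-1$ and $q=h^0(X,B)-1$. Then $W(A,B)$ is a projective subvariety of $\Phi_3(X,L)$ of dimension $2p+q-2$, and there is a finite surjective morphism
\begin{equation*}
\widetilde{Q_{A,B}}:\G(1,\P^p)\times\P^q\rightarrow W(A,B).
\end{equation*}
\item If $X$ is locally factorial, then
\begin{equation}\label{eq:decomp}
\Phi_3(X,L)=\bigcup_{(A,B)\in\Sigma(X,L)}W(A,B).
\end{equation}
If in addition $\Pic(X)$ is finitely generated, then $\Sigma(X,L)$ is finite, so that \eqref{eq:decomp} is an irreducible decomposition.
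\end{enumerate}
\end{theorem}

Part (1) is proved in Section 2 and part (2) in Section 3.

The second theorem of \cite{Pa} concerns the minimality of \eqref{eq:decomp}. We prove it in the following stronger form, in which the zero divisor counts as reduced.

\begin{theorem}[cf. Theorem 1.6 in \cite{Pa}]\label{thm:main2}
Let $X$ be locally factorial with $\Pic(X)$ finitely generated, and let $(A,B)\in\Sigma(X,L)$. Assume that $|A|$ has no fixed component and that $|B|$ has a reduced member. Then $W(A,B)$ is an irreducible component of $\Phi_3(X,L)$, and it is contained in no other term of \eqref{eq:decomp}. In particular, \eqref{eq:decomp} is minimal when all pairs in $\Sigma(X,L)$ satisfy these assumptions.
\end{theorem}

In \cite{Pa} it is assumed that a general section of $A$, and of $B$ unless $B=\OO_X$, is irreducible in the Cox ring of $X$. The divisor of such a section is prime, and $\dim|A|\geq 1$, so that assumption implies ours.

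\begin{corollary}\label{cor:PicZ}
Let $X$ be locally factorial of positive dimension, with $\Pic(X)$ generated by a very ample line bundle $A$. For $d\geq 2$, the varieties $W(A^{\ell},A^{d-2\ell})$ with $1\leq \ell\leq d/2$ are the distinct irreducible components of $\Phi_3(X,A^d)$.
\end{corollary}

For $\dim X\geq 2$ this is \cite[Corollary 1.7]{Pa}. The case $X=\P^1$ was settled separately, in characteristic $0$, by Park and Sim \cite[Theorem 1.1.(1)]{PS}, through an analysis of the coefficients of $\widetilde{Q_{A,B}}$.

\begin{remark}
$(1)$ The proof of Theorem \ref{thm:main1}.(1) in \cite[Section 2]{Pa} establishes a transformation rule under ${\rm GL}_2$, expands the quadrics by polarization identities from \cite{HLMP}, and then applies the first fundamental theorem of invariant theory. The single identity \eqref{eq:CB} replaces these three steps. For \eqref{eq:decomp}, the argument of \cite[Proposition 3.1]{Pa} sorts multiplicities by parity and halves two divisors. We take no square roots, and the two sections we need belong to the same line bundle by construction. For minimality, the computation of two derivatives in Proposition \ref{prop:unique} replaces the case analysis of \cite[Proposition 3.2]{Pa} and the factoriality of the Cox ring. Torsion in $\Pic(X)$ plays no role.

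\noindent $(2)$ Several ingredients are not ours. The map $Q_{A,B}$ comes from \cite{HLMP}, and the deduction of finiteness from the ampleness of $\OO(2,2)$ is as in \cite{Pa}. On a curve, the correspondence between quadrics of rank at most $4$ and the pencils cut out by their rulings is classical (cf. \cite{AM}, \cite{AH}). Its rank $3$ case appears in \cite[Section 2]{Ka} and \cite[Lemma 3.1]{R}. Propositions \ref{prop:exist} and \ref{prop:unique} are an algebraic version of that correspondence, valid in every dimension.
\end{remark}

Section 2 treats the varieties $W(A,B)$, and Section 3 the decomposition \eqref{eq:decomp} and its minimality. Section 4, which is not needed for the results above, lists all components of $\Phi_3(X,L)$ and gives an example.

\section{The varieties $W(A,B)$}

\noindent In this section $X$ is any projective variety and $(A,B)\in\Sigma(X,L)$. Let $\varphi:H^0(X,L)\rightarrow S_1$ be the isomorphism given by the embedding.

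\begin{definition and remark}\label{def:W}
For $s,t\in H^0(X,A)$ and $h\in H^0(X,B)$, put
\begin{equation*}
Q_{A,B}(s,t,h)=\det\begin{pmatrix}\varphi(s^2h)&\varphi(sth)\\ \varphi(sth)&\varphi(t^2h)\end{pmatrix}\in S_2 .
\end{equation*}
This quadric vanishes on $X$. Suppose that $s,t$ are linearly independent and $h\neq 0$. Then $s^2h$, $sth$, $t^2h$ are linearly independent. Indeed, a nontrivial combination of them factors as $(\alpha s+\beta t)(\gamma s+\delta t)h$, a product of nonzero sections on a variety. Hence $Q_{A,B}(s,t,h)$ has rank exactly $3$. The classes of these quadrics form the subset $W(A,B)$ of $\Phi_3(X,L)$.
\end{definition and remark}

\noindent{\bf Proof of Theorem \ref{thm:main1}.(1).}
Choose a basis $s_0,\ldots,s_p$ of $H^0(X,A)$. Let $M$ be the matrix with entries $m_{ij}=\varphi(s_is_jh)$, which are linear in $h$. Let $U$ be the $2\times(p+1)$ matrix whose rows are the coordinates of $s$ and $t$. Its $2\times 2$ minors $\pi_{ij}$ are the Pl\"ucker coordinates of $\langle s,t\rangle$. By the Cauchy--Binet formula,
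\begin{equation}\label{eq:CB}
Q_{A,B}(s,t,h)=\det(UMU^{T})=\sum_{i<j,~k<l}\pi_{ij}\,\pi_{kl}\,(m_{ik}m_{jl}-m_{il}m_{jk}).
\end{equation}
So the coefficients of $Q_{A,B}(s,t,h)$ are sections of $\OO(2,2)$ on $\G(1,\P^p)\times\P^q$. They have no common zero by \ref{def:W}, and therefore define a morphism $\widetilde{Q_{A,B}}$ to $\P(S_2)$ with image $W(A,B)$. The ample bundle $\OO(2,2)$ is the pullback of $\OO(1)$, so no curve is contracted. Since the source is a projective variety, the morphism is finite and its image is a projective variety of dimension $2(p-1)+q$. \qed

\section{Decomposition of $\Phi_3(X,L)$ and its minimality}

\noindent From here on $X$ is locally factorial, and in particular normal. We call two nonzero sections \textit{coprime} if their divisors have no common component.

\begin{proposition}\label{prop:exist}
Every point of $\Phi_3(X,L)$ lies in $W(A,B)$ for some $(A,B)\in\Sigma(X,L)$.
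\end{proposition}

\begin{proof}
Let $[Q]\in\Phi_3(X,L)$. A quadric of rank at most $2$ is a product of linear forms, so it cannot vanish on the nondegenerate variety $X$. Thus $Q=\varphi(x)\varphi(y)-\varphi(z)^2$ with $x,y,z\in H^0(X,L)$ linearly independent and $xy=z^2$. Write the rational function $f=x/z=z/y$ in lowest terms as $s/t$. That is, let $P$ be the divisor of poles of $f$, let $t$ be a section of $A=\OO_X(P)$ with divisor $P$, and put $s=ft$. Then $s,t\in H^0(X,A)$ are coprime and linearly independent. The rational section
\begin{equation*}
h=\frac{x}{s^2}=\frac{z}{st}=\frac{y}{t^2}
\end{equation*}
of $B=L\otimes A^{-2}$ is regular outside $\{s=t=0\}$. This set has codimension at least $2$, so $h\in H^0(X,B)$. Hence $(A,B)\in\Sigma(X,L)$ and $Q=Q_{A,B}(s,t,h)$.
\end{proof}

The finiteness of $\Sigma(X,L)$ is stated without proof in \cite[Remark 1.3]{Pa}. For completeness we deduce it from two textbook facts about cycles on a projective variety over $\K$ (cf. \cite[\S 10.3 and \S 19.1]{F}, \cite[I.3 and II.4]{Ko}).
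\begin{enumerate}
\item[(a)] Effective cycles of a given dimension and bounded degree fall into finitely many algebraic equivalence classes. (Their Chow variety has finitely many components.)
\item[(b)] Modulo rational equivalence, the algebraically trivial cycles form a divisible group. (It is generated by images of Jacobians of curves.)
\end{enumerate}
\smallskip

\noindent{\bf Proof of Theorem \ref{thm:main1}.(2).}
Equality \eqref{eq:decomp} follows from \ref{def:W} and Proposition \ref{prop:exist}. Suppose that $\Pic(X)$, which is the Chow group of Weil divisors, is finitely generated. It then has no nonzero divisible subgroup, so by (b) algebraically equivalent divisors are linearly equivalent. If $(A,B)\in\Sigma(X,L)$, a member of $|A|$ is part of a hyperplane section and so has degree at most $\deg X$. By (a) there are finitely many possibilities for $A$, and $A$ determines $B$. \qed
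\medskip

We turn to minimality. The next proposition says which terms of \eqref{eq:decomp} can contain a given quadric.

\begin{proposition}\label{prop:unique}
Let $(A,B),(C,D)\in\Sigma(X,L)$, let $s,t\in H^0(X,A)$ be linearly independent and coprime, and let $0\neq h\in H^0(X,B)$. If $[Q_{A,B}(s,t,h)]\in W(C,D)$, then
\begin{equation*}
(C,D)=(A(E),B(-2E))
\end{equation*}
for some divisor $E\geq 0$ with $2E\leq\dv(h)$.
\end{proposition}

\begin{proof}
Absorbing a scalar into $w$, write $Q=Q_{C,D}(u,v,w)=Q_{A,B}(s,t,h)$. Let $\partial$ be a directional derivative on $S$ taking the values $0,0,1$ on the independent linear forms $\varphi(u^2w)$, $\varphi(uvw)$, $\varphi(v^2w)$. Let $a,b,c\in\K$ be its values on $\varphi(s^2h)$, $\varphi(sth)$, $\varphi(t^2h)$. Computing $\partial Q$ and $\partial^2Q$ from the two expressions for $Q$, we get
\begin{equation*}
u^2w=(cs^2-2bst+at^2)h\qquad\mbox{and}\qquad 0=2(ac-b^2).
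\end{equation*}
So the binary form in parentheses is a square, that is, $u^2w=\sigma^2h$ for some $\sigma\in\langle s,t\rangle$. By symmetry $v^2w=\tau^2h$ for some $\tau\in\langle s,t\rangle$. Since $u^2w$ and $v^2w$ are independent, $\sigma$ and $\tau$ span $\langle s,t\rangle$ and hence are coprime. Let $E$ be the common part of $\dv(u)$ and $\dv(v)$. The common part of the divisors of $u^2w=\sigma^2h$ and $v^2w=\tau^2h$ is then
\begin{equation*}
2E+\dv(w)=\dv(h).
\end{equation*}
Thus $2E\leq\dv(h)$ and $D=B(-2E)$. Substituting in $u^2w=\sigma^2h$ gives $\dv(u)=\dv(\sigma)+E$, so $C=A(E)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main2}.}
Since $|A|$ has no fixed component, two general sections $s,t$ of $A$ are coprime. Choose $h$ with reduced divisor. Then only $E=0$ is possible in Proposition \ref{prop:unique}, so the point $[Q_{A,B}(s,t,h)]$ of $W(A,B)$ lies on no other term of \eqref{eq:decomp}. As \eqref{eq:decomp} is a finite union of closed irreducible sets, $W(A,B)$ is a component. \qed
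\medskip

\noindent{\bf Proof of Corollary \ref{cor:PicZ}.}
The pairs listed are exactly the elements of $\Sigma(X,A^d)$. A very ample system has no fixed component, and it has a reduced member by Bertini's theorem on the smooth locus of $X$. So Theorem \ref{thm:main2} applies to every pair. \qed

\section{A complement and an example}

\noindent Let $X$ be locally factorial with $\Pic(X)$ finitely generated. When the assumptions of Theorem \ref{thm:main2} fail, a term of \eqref{eq:decomp} may be redundant because of the identity
\begin{equation}\label{eq:move}
Q_{A,B}(s,t,e^2w)=Q_{A(E),B(-2E)}(es,et,w),\qquad E=\dv(e).
\end{equation}
We show that this accounts for all redundancy. If $|B|\neq\emptyset$, let $E_B$ be the largest effective divisor such that $2E_B$ is contained in every member of $|B|$.

\begin{proposition}\label{prop:all}
The assignment $(A,B)\mapsto W(A,B)$ is a bijection from the set of pairs in $\Sigma(X,L)$ such that
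\begin{equation*}
|A|~\mbox{has no fixed component}\quad\mbox{and}\quad h^0(X,A(E_B))=h^0(X,A)
\end{equation*}
onto the set of irreducible components of $\Phi_3(X,L)$.
\end{proposition}

\begin{proof}
If $G$ is the fixed part of $|C|$, then $W(C,D)\subset W(C(-G),D(2G))$ by \eqref{eq:move}. So every component has the form $W(A,B)$ with $|A|$ free of fixed components. Two such pairs $(A,B)$ and $(C,D)$ that give the same variety are equal, because both $C\otimes A^{-1}$ and its inverse have nonzero sections by Proposition \ref{prop:unique}.

Fix such a pair $(A,B)$. Suppose that $W(A,B)\subset W(C,D)$ for some $(C,D)\in\Sigma(X,L)$, and put $N=C\otimes A^{-1}$. By Proposition \ref{prop:unique}, every member of $|B|$ is $2E+F$ with $E\in|N|$ and $F\in|D|$. On the other hand, the addition map $|N|\times|N|\times|D|\rightarrow|B|$ has finite fibers. Therefore
\begin{equation*}
2\dim|N|+\dim|D|\leq\dim|B|\leq\dim|N|+\dim|D|.
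\end{equation*}
So $|N|$ consists of a single divisor $E$, and $E\leq E_B$. Together with \eqref{eq:move}, this shows that the terms of \eqref{eq:decomp} containing $W(A,B)$ are exactly the $W(A(E),B(-2E))$ with $0\leq E\leq E_B$. For these $E$ we have $h^0(X,B(-2E))=h^0(X,B)$, so by Theorem \ref{thm:main1}.(1) the inclusion has codimension
\begin{equation*}
2\left(h^0(X,A(E))-h^0(X,A)\right).
\end{equation*}
Now $W(A,B)$ is a component if and only if all these numbers vanish, and the largest of them occurs for $E=E_B$.
\end{proof}

\begin{example}
Let $X$ be the blow-up of $\P^2$ at a point, with exceptional curve $E$, and let $H$ be the pullback of a line. We write line bundles additively and take $L=5H-E$.

\noindent $(1)$ The variety $W(2H-E,H+E)$ has dimension $8$ and is a component by Theorem \ref{thm:main2}. No member of $|H+E|$ is prime, so \cite[Theorem 1.6]{Pa} does not apply to it.

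\noindent $(2)$ The variety $W(2H-2E,H+3E)$ has dimension $4$, and by \eqref{eq:move} it lies in the component of (1). Since $|2H-2E|$ is base point free, the assumption on $B$ in Theorem \ref{thm:main2} cannot be omitted.

\noindent $(3)$ The variety $W(H+E,3H-3E)$ has dimension $5$, and by \eqref{eq:move} it lies in $W(H,3H-E)$, which has dimension $10$. Since $|3H-3E|$ has reduced members, the assumption on $A$ cannot be omitted either.
\end{example}

\end{document}
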